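\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Hel}{\mathrm{Hellinger}}
\newcommand{\KL}{\mathrm{Kullback}}
\newcommand{\Was}{\mathrm{Wasserstein}}
\newcommand{\Db}{\overline{D}_n}

\title[Cutoff for the Dyson Ornstein Uhlenbeck process from any point]{Cutoff time and profile for the Dyson Ornstein Uhlenbeck process from any initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the distance to equilibrium of the Dyson--Ornstein--Uhlenbeck process with $n$ particles, for every $\beta>0$. In total variation and Hellinger distance it equals that of an explicit sequence of independent Ornstein--Uhlenbeck processes, up to an error $O(n^{-c})$ which is uniform over all times and all initial configurations. There are companion results for relative entropy, $\chi^2$ and Wasserstein. For these five distances we deduce the mixing time from any point up to an additive constant, as well as cutoff profiles. This answers a question of Boursier, Chafaï and Labbé, who found the cutoff time for the worst point of a cube. For instance, from the quantiles of a compactly supported law whose moments first differ from those of the semicircle law at order $m$, the total variation cutoff occurs at time $\frac1m\log n$. From the quantiles of the semicircle law there is no cutoff.
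\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Take a sequence of ergodic Markov processes indexed by $n$, and let $d_n(t)\in[0,\max]$ be the distance to equilibrium of the $n$-th one at time $t$. There is a \emph{cutoff} at time $c_n$ if, for all $\varepsilon\in(0,1)$,
\[
\lim_{n\to\infty}d_n((1-\varepsilon)c_n)=\max
\quad\text{and}\quad
\lim_{n\to\infty}d_n((1+\varepsilon)c_n)=0,
\]
see \cite{Dia}. One may ask, in increasing order of precision, whether a cutoff occurs, what $c_n$ is, and what the limiting shape or \emph{profile} of $d_n$ near $c_n$ is.

For the Dyson--Ornstein--Uhlenbeck process, Boursier, Chafaï and Labbé \cite[Th.~1.7, Cor.~1.8]{BCL} found $c_n$ for the worst initial condition in a cube $[-\ell_n,\ell_n]^n$, when $\beta\geq1$ and $\inf_n\ell_n>0$. It is $\log(n\ell_n)$ in total variation and Hellinger distance, and $\log(\sqrt n\ell_n)$ in Wasserstein distance. They left open the case of an arbitrary single initial condition \cite[Sec.~1.6]{BCL}, the profile \cite[Sec.~2.7]{BCL}, and the range $0<\beta<1$.

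Chafaï and Fathi \cite{CF} then gave a short proof of such worst-case results, including relative entropy and Fisher information, for diffusions whose curvature equals their spectral gap. The Jacobi analogue is studied in \cite{Cha}. For a positively curved diffusion started from any point, Salez \cite{Sal} bounded the total variation window by a multiple of the inverse curvature, and Pedrotti and Salez \cite{PS} sharpened this bound. Cutoff therefore occurs whenever the mixing time diverges, as was known in $L^p$, $p>1$, from \cite{CSC}. These general theorems identify neither the mixing time nor the profile. We determine both, from every initial condition.

\subsection{Distances}

We keep the conventions of \cite{BCL}. Thus $\TV$ and $\Hel$ have $\max=1$, with $\Hel^2(\mu,\nu)=1-\int\sqrt{\dd\mu\,\dd\nu}$. The relative entropy $\KL$, the divergence $\chi^2$ and the Euclidean quadratic transport distance $\Was$ have $\max=+\infty$. The Euclidean norm is $|\cdot|$.

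\subsection{The Dyson--Ornstein--Uhlenbeck (DOU) process and its modes}

Fix $\beta>0$ and set $\alpha:=2/\beta$. Let $D_n=\{x\in\mathbb R^n:x_1<\cdots<x_n\}$. The DOU process is the $\Db$-valued solution of
\begin{equation}\label{eq:DOU}
X_0=x\in\Db,\quad
\dd X^i_t=\sqrt{\frac2n}\,\dd B^i_t-X^i_t\,\dd t+\frac\beta n\sum_{j\neq i}\frac{\dd t}{X^i_t-X^j_t},\quad 1\leq i\leq n.
\end{equation}
It is well defined for all $\beta>0$, see Appendix \ref{ap:convex}. We write $\mu^x_t$ for the law of $X_t$. The invariant law $P=P_n^\beta$ has density proportional to $\e^{-n|y|^2/2}\prod_{i>j}(y_i-y_j)^\beta$ on $\Db$. Its mean-field limit is the semicircle law $\sigma$ on $[-\sqrt{2\beta},\sqrt{2\beta}]$.

Let $T_k$ be the Chebyshev polynomial normalized by $T_k(z+z^{-1})=z^k+z^{-k}$. The \emph{modes} of a configuration $x$ are
\begin{equation}\label{eq:modes}
a_k(x):=\frac1{\sqrt{\alpha k}}\Bigl(\sum_{i=1}^nT_k(\sqrt\alpha\,x_i)+n\one_{k=2}-(\alpha-1)\one_{k\text{ even}}\Bigr),\quad k\geq1.
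\end{equation}
The first two, $x_1+\cdots+x_n$ and $\beta^{-1/2}(|x|^2-1-\frac\beta2(n-1))$, are the eigenfunctions used in \cite{BCL}. We define two laws on $\mathbb R^{\mathbb N}$,
\[
\gamma^x_t:=\bigotimes_{k\geq1}\mathcal N\bigl(\e^{-kt}a_k(x),1-\e^{-2kt}\bigr)
\quad\text{and}\quad
\gamma:=\bigotimes_{k\geq1}\mathcal N(0,1).
\]
These are the law at time $t$ and the equilibrium of independent Ornstein--Uhlenbeck processes with rates $1,2,3,\ldots$ started from the modes of $x$. We also set, with values in $[0,+\infty]$,
\[
H_t(x):=\sum_{k\geq1}\e^{-2kt}a_k(x)^2
\quad\text{and}\quad
w_t(x):=\Bigl(\frac1n\sum_{k\geq1}\frac{\e^{-2kt}a_k(x)^2}{k}\Bigr)^{1/2}.
\]

\subsection{Distance to equilibrium from any point}

\begin{theorem}[Uniform Gaussian formula]\label{th:main}
For every $\beta>0$ there are $C,c>0$ such that, for all $n\geq1$ and $\dist\in\{\TV,\Hel,1-\e^{-\KL}\}$,
\begin{equation}\label{eq:main}
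\sup_{x\in\Db}\ \sup_{t>0}\ \bigl|\dist(\mu^x_t\mid P_n^\beta)-\dist(\gamma^x_t\mid\gamma)\bigr|\leq Cn^{-c}.
\end{equation}
For every $M>0$, the same bound holds for $\dist=\chi^2$ over the pairs $(x,t)$ with $t\geq2$ and $H_{t-1}(x)\leq M$, provided $n\geq n_0$, where $C$ and $n_0$ depend on $\beta$ and $M$.
\end{theorem}

The Gaussian distances are explicit, see Lemma \ref{le:gauss}. In particular, for all $n$, $x$ and $t$,
\begin{equation}\label{eq:erf}
\Bigl|\,\|\mu^x_t-P_n^\beta\|_{\TV}-\mathrm{erf}\bigl(\sqrt{H_t(x)/8}\bigr)\Bigr|\leq C(n^{-c}+\e^{-2t}).
\end{equation}
This describes the total variation transition along any sequence of initial conditions with a cutoff.

\begin{theorem}[Wasserstein formula]\label{th:W}
For all $\beta,M>0$ there are $C,c,n_0>0$ such that, if $n\geq n_0$, $x\in\Db$, $t\geq1$ and $w_{t-1}(x)\leq M$, then
\[
\bigl|\Was(\mu^x_t,P_n^\beta)-w_t(x)\bigr|\leq Cn^{-c}.
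\]
\end{theorem}

\noindent Theorem \ref{th:main} is proved in Section \ref{se:TV} and Theorem \ref{th:W} in Section \ref{se:W}.

\subsection{Cutoff time from any point}

Set $t_{\mathrm{mix}}(x,\eta):=\inf\{t\geq0:\dist(\mu^x_t\mid P_n^\beta)\leq\eta\}$ and
\[
\tau(x):=\begin{cases}
\displaystyle\sup_{k\geq1}\frac1k\log^+|a_k(x)|&\text{if }\dist\in\{\TV,\Hel,\KL,\chi^2\},\\[1em]
\displaystyle\sup_{k\geq1}\frac1k\log^+\frac{|a_k(x)|}{\sqrt n}&\text{if }\dist=\Was.
\end{cases}
\]

\begin{corollary}[Mixing time]\label{co:mix}
Let $\beta>0$, let $\dist$ be any of these five distances, and let $\eta\in(0,\max)$. There are $C$ and $n_0$, depending only on $\beta$ and $\eta$, such that for $n\geq n_0$,
\[
\sup_{x\in\Db}|t_{\mathrm{mix}}(x,\eta)-\tau(x)|\leq C.
\]
Hence, along any sequence $x^n\in\Db$ with $\tau(x^n)\to\infty$, there is a cutoff at time $\tau(x^n)$ with bounded window. For $\TV$, $\Hel$, $\KL$ and $\chi^2$, the condition $\tau(x^n)\to\infty$ is also necessary for a cutoff.
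\end{corollary}

\subsection{Cutoff profiles}

To each distance we attach a function $\varphi$ and an exponent $p$:
\[
\begin{array}{c|ccccc}
\dist&\TV&\Hel&\KL&\chi^2&\Was\\\hline
\rule{0pt}{1.3em}\varphi(h)&\mathrm{erf}(h/\sqrt8)&(1-\e^{-h^2/8})^{1/2}&h^2/2&\e^{h^2}-1&h\\
p&1&1&1&1&1/2
\end{array}
\]
The next result refines \cite[Cor.~1.8]{BCL}. It shows that the whole worst-case profile is independent of $\beta$.

\begin{corollary}[Profile over a cube]\label{co:cube}
Let $\beta>0$ and $n^{p/2}\ell_n\to\infty$. For all $b\in\mathbb R$, with $t_n=\log(n^p\ell_n)+b$,
\[
\lim_{n\to\infty}\ \sup_{x\in\Db\cap[-\ell_n,\ell_n]^n}\dist(\mu^x_{t_n}\mid P_n^\beta)=\varphi(\e^{-b}).
\]
\end{corollary}

For a compactly supported law $\nu$ on $\mathbb R$, let $x^n(\nu)$ be the vector of its quantiles of orders $i/n$, $1\leq i\leq n$.

\begin{corollary}[Profile from a macroscopic shape]\label{co:shape}
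Let $\beta>0$ and let $\nu\neq\sigma$ be compactly supported. Let $m$ be the smallest integer with $d_m:=\int u^m(\nu-\sigma)(\dd u)\neq0$. For all $b\in\mathbb R$, with $t_n=\frac pm\log n+b$,
\[
\lim_{n\to\infty}\dist(\mu^{x^n(\nu)}_{t_n}\mid P_n^\beta)=\varphi(h\e^{-mb}),
\]
where $h=\alpha^{(m-1)/2}|d_m|/m$ for $\Was$, and $h=\alpha^{(m-1)/2}|d_m|/\sqrt m$ for the other distances.
\end{corollary}

\noindent The three corollaries are proved in Section \ref{se:cor}.

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{se:comments} contains examples, the origin of the methods, and open problems.
\item Section \ref{se:modes} shows that the low modes are nearly Gaussian.
\item Section \ref{se:coupling} shows that the low modes determine the other ones after a short time.
\item Sections \ref{se:TV}, \ref{se:W} and \ref{se:cor} prove the results stated above.
\item Appendices \ref{ap:dist} and \ref{ap:convex} collect facts on distances and on convexity.
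\end{itemize}

\section{Additional comments and open problems}\label{se:comments}

\subsection{About the results}

It was suggested in \cite[Sec.~1.6]{BCL} that the mixing time from $x$ should be governed by $|x-x^n(\sigma)|$. Corollary \ref{co:shape} shows that this quantity is not enough. It is of order $\sqrt n$ for every $\nu\neq\sigma$, while the cutoff time depends on $m$. Every $m$ occurs: multiply $\sigma$ by $1$ plus a small multiple of its $m$-th orthogonal polynomial.

For $x=x^n(\sigma)$, the bound \eqref{eq:quantile} below gives $|a_k(x)|\leq C\sqrt k$. The mixing time is then bounded and there is no total variation cutoff. When $\beta=0$, there is such a cutoff from every sequence of initial conditions \cite[Th.~1.2]{BCL}. So universality in $\beta$ fails for single initial conditions.

All modes can contribute at once. Move the top particle of $x^n(\sigma)$ to $(\zeta_n+\zeta_n^{-1})/\sqrt\alpha$, with $\zeta_n\to\infty$. Then $a_k=\zeta_n^k/\sqrt{\alpha k}+O(\sqrt k)$. By \eqref{eq:erf}, the total variation distance at time $\log\zeta_n+b$ tends to $1$ if $b\leq0$, and to $\mathrm{erf}\bigl(\frac14\sqrt{-\beta\log(1-\e^{-2b})}\bigr)$ if $b>0$. Expressions of this kind are familiar from testing in spiked models \cite{OMH}.

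\subsection{About the proofs}

It is classical that Chebyshev polynomials diagonalize the global fluctuations, at equilibrium \cite{Joh} and along the dynamics \cite{Isr,Ben}. Section \ref{se:modes} is a quantitative version, valid for a growing number of modes and for unbounded times and initial conditions. By itself it only gives lower bounds on the distance.

The upper bounds use the parallel coupling, whose smoothing effect on Dyson dynamics was exploited in \cite{BEYY}. The principle that low modes determine the others comes from dissipative stochastic equations, see \cite{HM}. The closest work in method is by Chen and Li \cite{CL}, on low-degree hardness and eigenvalue tests. They run a parallel coupling between the spectrum of a random matrix under Ornstein--Uhlenbeck noise and a stationary copy. On a rigidity event, they split the displacement into $O(\log n)$ Chebyshev statistics and a remainder, by means of a kernel which is diagonal in the Chebyshev basis. Lemma \ref{le:gap}(iii) is an inequality of the same type, proved here from bounds on the modes alone. We use it to compare the two pairs $(\mu^x_t,P)$ and $(\gamma^x_t,\gamma)$ in the sense of Le Cam, which yields the value of the distance.

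Passing from Wasserstein to stronger distances by short-time regularization follows \cite{CF}. Lemma \ref{le:tail} combines Wang's Harnack inequality \cite{Wan} with the idea, from \cite{Sal,PS}, of exploiting the concentration of $\mu^x_t$ once it overlaps the equilibrium.

\subsection{Open problems}

Our exponent $c$ is very small, and we do not know the optimal one. We do not know whether the restriction on $H_{t-1}$ in the $\chi^2$ statement can be replaced by one on $H_t$. We do not treat the Fisher information, a parameter $\beta$ depending on $n$, or non-quadratic confinement.

\section{Gaussian approximation of the low modes}\label{se:modes}

From now on $n$ is large, which is harmless in \eqref{eq:main} since the distances there are bounded. Constants $C$ depend only on $\beta$, and on $M$ when it appears. We fix
\[
N:=2\lfloor n^{1/100}\rfloor,\qquad K:=\lfloor n^{1/100000}\rfloor,\qquad\delta:=K^{-1/4},
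\]
so that $N\geq K^{1000}$. A quantity is \emph{negligible} if it is $O(n^{-q})$ for every $q$, uniformly over the initial conditions and times under consideration. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We will often use that a continuous local martingale $Z$ with $Z_0=0$ and $\langle Z\rangle\leq v$ satisfies
\begin{equation}\label{eq:mart}
\mathbb P(\sup|Z|\geq r)\leq2\e^{-r^2/(2v)}.
\end{equation}
We write $a^K=(a_1,\ldots,a_K)$. The laws $\gamma^{x,K}_t$ and $\gamma^K$ are the marginals on the first $K$ coordinates, and $\gamma^{>K}$ is the marginal of $\gamma$ on the remaining ones.

\subsection{Exact formulas}

Let $U_k(z+z^{-1})=z^k+z^{k-2}+\cdots+z^{-k}$, with $U_{-1}=0$. For $k,l\geq1$ we have the standard identities
\begin{gather*}
T_k'=kU_{k-1},\qquad T_k=U_k-U_{k-2},\qquad\lambda U_{k-1}(\lambda)=U_k(\lambda)+U_{k-2}(\lambda),\\
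U_{k-1}U_{l-1}=U_{|k-l|}+U_{|k-l|+2}+\cdots+U_{k+l-2},\\
\frac{U_{k-1}(\lambda)-U_{k-1}(\lambda')}{\lambda-\lambda'}=\sum_{i+j=k-2}U_i(\lambda)U_j(\lambda'),\qquad
U_{k-1}'=\sum_{0\leq j\leq k-2,\ j\equiv k}(j+1)U_j,
\end{gather*}
where $\equiv$ is congruence modulo $2$. For $y\in\Db$ we put $\lambda_i=\sqrt\alpha\,y_i$ and
\[
V_j(y):=\sum_{i=1}^nU_j(\lambda_i),\qquad\phi_k(y):=\frac1{\sqrt n}\bigl(U_{k-1}(\lambda_i)\bigr)_{1\leq i\leq n}\in\mathbb R^n.
\]
Then $\nabla a_k=\sqrt{kn}\,\phi_k$ and $V_0=n$, while for $j\geq1$,
\begin{equation}\label{eq:V}
V_j=\sum_{1\leq l\leq j,\ l\equiv j}\bigl(\sqrt{\alpha l}\,a_l+(\alpha-1)\one_{l\text{ even}}\bigr).
\end{equation}

\begin{lemma}[Dynamics of the modes]\label{le:ito}
For all $k\geq1$,
\[
\dd a_k(X_t)=-ka_k(X_t)\,\dd t+R_k(X_t)\,\dd t+\sqrt{2k}\,\langle\phi_k(X_t),\dd B_t\rangle,
\]
where
\[
R_k:=\frac{\sqrt{k/\alpha}}n\Bigl(\sum_{i,j\geq1,\ i+j=k-2}V_iV_j+(\alpha-1)\sum_{1\leq j\leq k-2,\ j\equiv k}(j+1)V_j\Bigr).
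\]
\end{lemma}

\begin{proof}
By Itô's formula, the drift of $\sum_if(\lambda_i)$ is
\[
-\sum_i\lambda_if'(\lambda_i)+\frac1n\sum_{i,j}\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}+\frac{\alpha-1}n\sum_if''(\lambda_i),
\]
where the diagonal terms of the double sum are $f''(\lambda_i)$. For $f=T_k$ this is $k$ times
\[
-V_k-V_{k-2}+\frac1n\sum_{i+j=k-2}V_iV_j+\frac{\alpha-1}n\sum_{0\leq j\leq k-2,\ j\equiv k}(j+1)V_j.
\]
The first two terms, together with the terms of the two sums that contain $V_0$, add up to $-\sqrt{\alpha k}\,a_k$. The other terms give $R_k$.
\end{proof}

We record some deterministic bounds. Let $\rho\in(0,1]$ and, for $L\leq N$, let $m_L:=1+\max_{k\leq L}\rho^k|a_k(y)|$. By \eqref{eq:V}, $\rho^j|V_j|\leq CN^{3/2}m_L$ for $1\leq j\leq L$. The definition of $R_k$ and the formula for $U_{k-1}U_{l-1}$ then give
\begin{align}
\rho^{k-2}|R_k|&\leq CN^5m_L^2/n&&\text{for }k\leq L,\label{eq:R}\\
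\rho^{k+l-2}\bigl|\langle\phi_k,\phi_l\rangle-\one_{k=l}\bigr|&\leq CN^3m_N/n&&\text{for }k,l\leq K.\label{eq:gram}
\end{align}
Define $\zeta_i\geq1$ by $\zeta_i+\zeta_i^{-1}=|\lambda_i|\vee2$, and let $\zeta_*(y):=\max_i\zeta_i$. At the point $\lambda_i$ we have
\begin{equation}\label{eq:cheb}
|T_k|\leq2\zeta_i^k,\qquad|U_{k-1}|\leq k\zeta_i^{k-1},\qquad|U_{k-1}'|\leq k^3\zeta_i^k,
\end{equation}
and $T_k\geq\zeta_i^k-3$ if $k$ is even. Therefore
\begin{equation}\label{eq:zeta}
\sqrt{\alpha k}\,|a_k|\leq4n\zeta_*^k\ \text{ for all }k,\qquad
\sqrt{\alpha k}\,a_k\geq\sum_i\zeta_i^k-4n\ \text{ for even }k.
\end{equation}
Since $N$ is even, the condition $m_N\leq2n^{0.6}$ implies, for all $k\leq N$,
\begin{equation}\label{eq:top}
\sum_i(\rho\zeta_i)^N\leq5n
\quad\text{and}\quad
\rho^{2k-2}|\phi_k|^2\leq\frac{N^2}n\sum_i\bigl(1+(\rho\zeta_i)^{2N}\bigr)\leq26N^2n.
\end{equation}
The last bound closes the hierarchy: the noise of the first $N$ modes is controlled by these modes alone.

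\subsection{Comparison with independent Ornstein--Uhlenbeck processes}

\begin{lemma}[Low modes]\label{le:low}
Let $T\geq0$ and $x\in\Db$ satisfy $\e^{-kT}|a_k(x)|\leq n^{0.55}$ for all $k\leq N$.
\begin{enumerate}
\item[(i)] W.o.p., for all $s\in[T,T+1]$,
\[
|a_k(X_s)-\e^{-ks}a_k(x)|\leq\begin{cases}n^{0.53}&\text{for }k\leq N,\\n^{0.26}&\text{for }k\leq K.\end{cases}
\]
\item[(ii)] If also $\e^{-kT}|a_k(x)|\leq n^{0.3}$ for $k\leq K$, then $X_T$ can be coupled with $\xi\sim\gamma^{x,K}_T$ so that $|a^K(X_T)-\xi|\leq n^{-1/8}$ w.o.p.
\item[(iii)] There is a coupling of $Y\sim P$ and $\xi\sim\gamma^K$ such that, w.o.p., $|a^K(Y)-\xi|\leq n^{-1/8}$, $\max_{k\leq N}|a_k(Y)|\leq n^{0.53}$ and $\max_{k\leq K}|a_k(Y)|\leq n^{0.26}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Set $\rho_s=1\wedge\e^{s-T}$ and $b_k(s)=\rho_s^ka_k(X_s)$. Note that $\int_0^{T+1}\rho_s^2\,\dd s\leq3/2$ whatever $T$ is. By Lemma \ref{le:ito}, $\dd b_k=-k\one_{s>T}b_k\,\dd s+\dd Z_k$, where $Z_k(0)=0$ and
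\[
\dd Z_k=\rho_s^kR_k\,\dd s+\sqrt{2k}\,\rho_s^k\langle\phi_k,\dd B_s\rangle.
\]
Solving this linear equation and integrating by parts gives
\begin{equation}\label{eq:duhamel}
|b_k(s)-\e^{-k(s-T)^+}b_k(0)|\leq2\sup_{r\leq s}|Z_k(r)|.
\end{equation}
Let $S$ be the minimum of $T+1$ and of the first time at which $\max_{k\leq N}|b_k|\geq n^{0.6}$. Let $k\leq N$. Up to time $S$, the drift part of $Z_k$ is at most $CN^5n^{0.2}\leq Cn^{0.25}$ by \eqref{eq:R}. By \eqref{eq:top} its martingale part has bracket at most $CN^3n$, so by \eqref{eq:mart} this part is w.o.p.\ at most $N^2\sqrt n\leq4n^{0.52}$. Thus w.o.p.\ the right-hand side of \eqref{eq:duhamel} is at most $n^{0.53}$ for all $k\leq N$ and $s\leq S$. This forces $S=T+1$.

For $k\leq K$, \eqref{eq:gram} gives $\rho_s^{2k-2}|\phi_k|^2\leq2$ up to time $S$. The bracket is then at most $6K$, and the martingale part is w.o.p.\ at most $K$. This gives the second bound.

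(ii) We have $a_k(X_T)=\e^{-kT}a_k(x)+Z_k(T)$. By the proof of (i), w.o.p.\ $\max_{k\leq K}|b_k|\leq2n^{0.3}$ on $[0,T]$. By \eqref{eq:R} with $L=K$, the drift part of $Z_k(T)$ is then at most $Cn^{-0.35}$ for $k\leq K$.

Let $\Psi_s$ be the $K\times n$ matrix with rows $\rho_s^{k-1}\phi_k(X_s)$, and let $\Sigma_s=\Psi_s\Psi_s^\top$. For almost every $s$ the particles are distinct, so $\Psi_s$ has rank $K$. By Lévy's theorem, $W=\int\Sigma_s^{-1/2}\Psi_s\,\dd B_s$ is a standard Brownian motion in $\mathbb R^K$, and $\Psi_s\,\dd B_s=\Sigma_s^{1/2}\dd W_s$. The vector defined by
\[
\xi_k:=\e^{-kT}a_k(x)+\sqrt{2k}\int_0^T\rho_s^k\,\dd W^k_s,\quad k\leq K,
\]
has law $\gamma^{x,K}_T$. Let $\Gamma_s=\mathrm{diag}(\rho_s^{2k-2})_{k\leq K}$. By \eqref{eq:gram}, for $s\leq S$ we have $\|\Sigma_s-\Gamma_s\|\leq CKN^3n^{-0.4}\leq n^{-1/3}$ in operator norm. Positive matrices satisfy $\|\Sigma^{1/2}-\Gamma^{1/2}\|\leq\|\Sigma-\Gamma\|^{1/2}$. Hence the error martingale $\sqrt{2k}\int\rho_s((\Sigma_s^{1/2}-\Gamma_s^{1/2})\dd W_s)_k$ has bracket at most $Kn^{-1/3}$ at time $S\wedge T$, and is w.o.p.\ at most $Kn^{-1/6}$. So w.o.p.\ $|a^K(X_T)-\xi|\leq2K^{3/2}n^{-1/6}\leq n^{-1/8}$.

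(iii) Fix $n$ and $x$, and let $T\to\infty$ in (i) and (ii). Then $\mu^x_T\to P$ and $\gamma^{x,K}_T\to\gamma^K$. The probability bounds do not depend on $T$, so any weak limit point of the couplings is suitable.
\end{proof}

\section{Parallel coupling and contraction of the high modes}\label{se:coupling}

Let $\mathcal G:=\{y\in\Db:\max_{k\leq N}|a_k(y)|\leq n^{0.6}\}$. For two configurations $y,y'$ and $u=y-y'$, we set
\[
\Delta(y,y')^2:=\frac1n\sum_{k\leq K}\frac{(a_k(y)-a_k(y'))^2}k,\qquad
\mathcal E(y,y'):=\frac\beta{2n}\sum_{i\neq j}\frac{(u_i-u_j)^2}{(y_i-y_j)(y_i'-y_j')}.
\]
The second quantity is defined for $y,y'\in D_n$, and its terms are non-negative.

\begin{lemma}[Gap above the low modes]\label{le:gap}
Let $y,y'\in\mathcal G$ and $u=y-y'$.
\begin{enumerate}
\item[(i)] For $k\leq K$ and $z,z'$ in the segment $[y,y']$, we have $|\phi_k(z)-\phi_k(z')|\leq K^{-120}$.
\item[(ii)] $\Delta(y,y')\leq(1+K^{-1})|u|$.
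\item[(iii)] If $y,y'\in D_n$, then $|u|^2\leq2K^{-1/2}\mathcal E(y,y')+(1+K^{-1})\Delta(y,y')^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:top} with $\rho=1$, the coordinates of $\lambda=\sqrt\alpha\,y$ and $\lambda'=\sqrt\alpha\,y'$ lie in
\[
I:=[-2\cosh\vartheta,2\cosh\vartheta],\qquad\vartheta:=\log(5n)/N.
\]
Let $f$ be $1$-Lipschitz with $f(0)=0$, and let $d=\lfloor\sqrt N\rfloor$. Jackson's theorem gives a polynomial $g=g_0+\sum_{k=1}^dg_kT_k$ with $|f-g|\leq C/d$ on $[-2,2]$. Since $g$ is bounded there, $|g_k|\leq C$, and so $|g'|\leq Cd^3$ on $I$ by \eqref{eq:cheb}. Every point of $I$ is within $C\vartheta^2$ of $[-2,2]$. Therefore
\[
\frac1n\Bigl|\sum_i\bigl(f(\lambda_i)-f(\lambda_i')\bigr)\Bigr|\leq C\bigl(d^{-1}+d^3\vartheta^2+d^{3/2}n^{-0.4}\bigr)\leq CN^{-1/2}\log^2n.
\]
Both vectors are ordered, so by Kantorovich duality the supremum over $f$ of the left-hand side is $\frac1n\sum_i|\lambda_i-\lambda_i'|$. Since the coordinates are bounded, we get $|u|^2/n\leq N^{-1/4}$. By \eqref{eq:cheb},
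\[
|\phi_k(z)-\phi_k(z')|\leq CK^3|u|/\sqrt n\leq CK^3N^{-1/8}\leq K^{-120}.
\]

(ii) Let $z=(y+y')/2$ and $\Pi^2:=\sum_{k\leq K}\langle u,\phi_k(z)\rangle^2$. By (i), and \eqref{eq:gram} at $y$,
\begin{equation}\label{eq:gramz}
|\langle\phi_k(z),\phi_l(z)\rangle-\one_{k=l}|\leq3K^{-120},\quad k,l\leq K.
\end{equation}
Hence $\Pi\leq(1+K^{-118})|u|$. Since $\nabla a_k=\sqrt{kn}\,\phi_k$, the number $(a_k(y)-a_k(y'))/\sqrt{kn}$ is the average of $\langle u,\phi_k\rangle$ over $[y,y']$. By (i) again,
\begin{equation}\label{eq:DeltaPi}
|\Delta(y,y')-\Pi|\leq K^{-119}|u|,
\end{equation}
and (ii) follows.

(iii) Let $r=\exp(-K^{-1/2})$. We use the Poisson kernel of the $U_k$, which is the free Mehler kernel \cite{Bia}:
\[
\mathcal K(v,v'):=\sum_{k\geq0}r^kU_k(v)U_k(v')=\frac{1-r^2}{r^2(v-v')^2+(1-r)^2((1+r)^2-rvv')}.
\]
As $\vartheta\ll K^{-1/2}$, \eqref{eq:cheb} shows that the series converges on $I^2$ and that $\sum_{k\geq K}r^k\sup_IU_k^2$ is negligible. Moreover $rvv'\leq(1+r)^2$ on $I^2$, so there
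\[
\mathcal K(v,v')\leq\frac{r^{-2}-1}{(v-v')^2}\leq\frac{3K^{-1/2}}{(v-v')^2}.
\]
Take $v_i=\sqrt\alpha\,z_i$. The arithmetic-geometric mean inequality gives $\alpha(y_i-y_j)(y_i'-y_j')\leq(v_i-v_j)^2$. Consequently
\[
\tfrac32K^{-1/2}\mathcal E(y,y')\geq\frac1{2n}\sum_{i,j}(u_i-u_j)^2\mathcal K(v_i,v_j)
=\sum_i\kappa_iu_i^2-\sum_{k\geq1}r^{k-1}\langle u,\phi_k(z)\rangle^2,
\]
where
\[
\kappa_i:=\frac1n\sum_j\mathcal K(v_i,v_j)=\sum_{k\geq1}r^{k-1}U_{k-1}(v_i)\langle\phi_k(z),\phi_1(z)\rangle.
\]
By \eqref{eq:gramz} and the bound on the tail of the series, $|\kappa_i-1|\leq K^{-100}$. By \eqref{eq:DeltaPi} and the same tail bound, $\sum_kr^{k-1}\langle u,\phi_k(z)\rangle^2\leq\Delta^2+K^{-100}|u|^2$. Thus $(1-2K^{-100})|u|^2\leq\frac32K^{-1/2}\mathcal E+\Delta^2$, which gives (iii).
\end{proof}

\begin{lemma}[The low modes are determining]\label{le:couple}
Let $Y,Y'$ solve \eqref{eq:DOU} with the same Brownian motion, from points $y,y'$ whose first $N$ modes are at most $n^{0.55}$ in absolute value.
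\begin{enumerate}
\item[(i)] W.o.p., $|Y_\delta-Y'_\delta|^2\leq n^{-2}+(1+K^{-1})\sup_{s\leq\delta}\Delta(Y_s,Y_s')^2$.
\item[(ii)] If moreover the first $K$ modes of $y$ and $y'$ are at most $n^{0.3}$ in absolute value, and $|a^K(y)-a^K(y')|\leq2n^{-1/8}$, then w.o.p.\ $\sqrt n\,|Y_\delta-Y'_\delta|\leq K^{-100}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{le:low}(i) with $T=0$, w.o.p.\ both processes stay in $\mathcal G$ during $[0,\delta]$. The difference $u_s=Y_s-Y_s'$ is absolutely continuous. On this event, \eqref{eq:DOU} and Lemma \ref{le:gap}(iii) give, for almost every $s\leq\delta$,
\[
\frac{\dd}{\dd s}|u_s|^2=-2|u_s|^2-2\mathcal E(Y_s,Y_s')\leq-\sqrt K\bigl(|u_s|^2-(1+K^{-1})\Delta(Y_s,Y_s')^2\bigr).
\]
We conclude by Grönwall's lemma, since $|u_0|^2\e^{-\delta\sqrt K}\leq Cn\exp(-K^{1/4})$ is negligible.

(ii) For $k\leq K$, let $e_k=a_k(Y)-a_k(Y')$. By Lemma \ref{le:ito},
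\[
\dd e_k=-ke_k\,\dd s+(R_k(Y)-R_k(Y'))\,\dd s+\sqrt{2k}\,\langle\phi_k(Y)-\phi_k(Y'),\dd B\rangle.
\]
By Lemma \ref{le:low}(i) and \eqref{eq:R}, w.o.p.\ both remainders $R_k$ stay below $Cn^{-0.35}$ in absolute value. By Lemma \ref{le:gap}(i), the martingale term, stopped at time $\delta$ or when one process leaves $\mathcal G$, has bracket at most $2K^{-239}$. It is thus w.o.p.\ at most $K^{-118}$. Arguing as for \eqref{eq:duhamel}, we get w.o.p.
\[
\sup_{s\leq\delta}\sqrt n\,\Delta(Y_s,Y'_s)\leq2n^{-1/8}+3\sqrt K\,K^{-118}\leq K^{-110}.
\]
It remains to apply (i).
\end{proof}

\section{Distance to equilibrium in TV, Hellinger, Kullback and \texorpdfstring{$\chi^2$}{chi2}}\label{se:TV}

This section proves Theorem \ref{th:main}. We fix $x$ and set
\[
Q_t:=H_t(x)+\frac1t,\qquad\kappa:=10^{-10}(\beta\wedge1).
\]
We first work under the condition $Q_t\leq2\kappa\log n$. It implies $t\geq1/\log n$ and $\e^{Q_t+1}\leq K^{1/100}$.

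\subsection{Stability of the Gaussian model}

\begin{lemma}[Truncation and time shift]\label{le:stab}
Assume that $Q_t\leq2\kappa\log n$.
\begin{enumerate}
\item[(i)] If $|s-t|\leq K^{-1/50}$, then $Q_s\leq Q_t+1$.
\item[(ii)] If $|s-t|\leq2\delta$, then $\|\gamma^{x,K}_s\otimes\gamma^{>K}-\gamma^x_t\|_{\TV}\leq K^{-1/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\e^{-t}\zeta_*(x)$ and $L=K^{1/200}$. We claim that $\theta^L\leq1/2$. Otherwise \eqref{eq:zeta} gives, for all even $k\in[2\log^2n,L]$,
\[
\sqrt{\alpha k}\,\e^{-kt}a_k(x)\geq\theta^k-4n\e^{-kt}\geq\tfrac13.
\]
Summing squares, $H_t\geq(1-o(1))\frac{\log L}{18\alpha}\geq10^{-9}\beta\log n$, which contradicts the assumption.

It follows that $\e^{-s}\leq\e^{-s}\zeta_*\leq\e^{-1/(2L)}$ whenever $|s-t|\leq K^{-1/50}$. By \eqref{eq:zeta}, $\sum_{k>L^2}\e^{-2ks}(1+a_k(x)^2)$ is then negligible. So the coordinates $k>L^2$ contribute negligibly to $H_s$. By Pinsker's inequality, they can also be replaced by standard Gaussians at a negligible cost in total variation.

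For $k\leq L^2$ we have $\e^{-ks}=\e^{-kt}(1+O(K^{1/100}|s-t|))$. Since $H_t$ and $1/t$ are at most $\log n$, this gives (i). For (ii), we use on each of these coordinates
\[
\KL(\mathcal N(m',v')\mid\mathcal N(m,v))\leq\frac{(m-m')^2}{2v}+\frac{(v-v')^2}{2vv'}.
\]
All the variances are at least $1/(C\log n)$, and $\sum_k\e^{-4kt}\leq\log n$. The total relative entropy is thus at most $CK^{-0.48}\log^3n$, and Pinsker's inequality concludes.
\end{proof}

\subsection{Equivalence with the Gaussian model}

\begin{lemma}[Two Markov kernels]\label{le:lecam}
There are Markov kernels $\mathcal R$ from $\mathbb R^{\mathbb N}$ to $\Db$, and $\mathcal S$ from $\Db$ to $\mathbb R^{\mathbb N}$, such that $\gamma\mathcal R=P$ and, whenever $Q_t\leq2\kappa\log n$,
\[
\max\bigl(\|\gamma^x_t\mathcal R-\mu^x_t\|_{\TV},\ \|\mu^x_t\mathcal S-\gamma^x_t\|_{\TV},\ \|P\mathcal S-\gamma\|_{\TV}\bigr)\leq2K^{-1/5}.
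\]
\end{lemma}

\begin{proof}
\emph{The kernel $\mathcal S$.} Set $\mathcal S(y,\cdot)=\gamma^{y,K}_\delta\otimes\gamma^{>K}$. This Gaussian law depends on $y$ only through $a^K(y)$, and its variances are at least $\delta$. Replacing $a^K(y)$ by a vector $\xi$ changes it by at most $\delta^{-1/2}|a^K(y)-\xi|$ in total variation. If $\xi\sim\gamma^{x,K}_t$, the resulting mixture is $\gamma^{x,K}_{t+\delta}\otimes\gamma^{>K}$. If $\xi\sim\gamma^K$, it is $\gamma$. As $\e^{-kt}|a_k(x)|\leq\sqrt{\log n}$ for all $k$, the two bounds on $\mathcal S$ follow from Lemma \ref{le:low}(ii), (iii) and Lemma \ref{le:stab}(ii).

\emph{The kernel $\mathcal R$.} Let $\mathcal R_0(\xi,\cdot)$ be the conditional law of $Y$ given $\xi$ in Lemma \ref{le:low}(iii). The kernel $\mathcal R$ keeps the first $K$ coordinates, applies $\mathcal R_0$, and then runs \eqref{eq:DOU} for a time $2\delta$. Clearly $\gamma\mathcal R=P$.

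Let $T=t-2\delta$. By Lemma \ref{le:stab}(i), $Q_T\leq\log n$, so Lemma \ref{le:low}(ii) couples $X_T$ with some $\xi\sim\gamma^{x,K}_T$. Given $(X_T,\xi)$, draw $Y$ from $\mathcal R_0(\xi,\cdot)$. With respect to the coupling of Lemma \ref{le:low}(iii), the law of $(\xi,Y)$ has density $\frac{\dd\gamma^{x,K}_T}{\dd\gamma^K}(\xi)$. By Lemma \ref{le:gauss}, the second moment of this density is at most $\e^{Q_T}\leq n$. By the Cauchy--Schwarz inequality, the conclusions of Lemma \ref{le:low}(iii) therefore still hold w.o.p.\ for $(\xi,Y)$.

Together with Lemma \ref{le:low}(i), this shows that w.o.p.\ the pair $(X_T,Y)$ satisfies all the assumptions of Lemma \ref{le:couple}(ii). After a time $\delta$ of parallel coupling, the two configurations are w.o.p.\ within $K^{-100}/\sqrt n$ of each other. We apply \eqref{eq:TVlip} over the remaining time $\delta$ and obtain
\[
\|(\gamma^{x,K}_T\otimes\gamma^{>K})\mathcal R-\mu^x_t\|_{\TV}\leq K^{-99}.
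\]
Lemma \ref{le:stab}(ii) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

By \eqref{eq:zeta}, $H_t$ is finite and continuous for $t>\log\zeta_*(x)$. If $\zeta_*(x)>1$, it tends to $+\infty$ as $t\downarrow\log\zeta_*(x)$, because $\sum_{k\text{ even}}1/k=\infty$. In all cases $Q_t$ thus decreases continuously from $+\infty$ to $0$ on $(\log\zeta_*(x),\infty)$. Let $t_*$ be the time at which $Q_{t_*}=\kappa\log n$. We write $f=\dd\mu^x_t/\dd P$.

\emph{TV and Hellinger for $t\geq t_*$.} Both distances decrease under Markov kernels and satisfy the triangle inequality, and $\Hel^2\leq\TV$. Lemma \ref{le:lecam} gives \eqref{eq:main} with errors $4K^{-1/5}$ and $CK^{-1/10}$ respectively. This holds as soon as $Q_t\leq2\kappa\log n$.

\emph{Kullback for $t\geq t_*$.} We use the truncated entropy $\KL_\Lambda$ of Lemma \ref{le:trunc}. For the lower bound take $\e^\Lambda=K^{1/10}$. Lemmas \ref{le:lecam}, \ref{le:gauss} and \ref{le:trunc} give
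\begin{align*}
\KL(\mu^x_t\mid P)&\geq\KL_\Lambda(\mu^x_t\mathcal S\mid P\mathcal S)\geq\KL_\Lambda(\gamma^x_t\mid\gamma)-CK^{-1/10}\\
&\geq\KL(\gamma^x_t\mid\gamma)-(\e^{Q_t}+C)K^{-1/10}.
\end{align*}
For the upper bound let $s=K^{-1/50}$. By Lemma \ref{le:stab}(i), $Q_{t-s}\leq2\kappa\log n$. The total variation case and Lemma \ref{le:gauss} give
\[
1-\|\mu^x_{t-s}-P\|_{\TV}\geq\tfrac12\e^{-Q_{t-s}}-4K^{-1/5}\geq\frac1n.
\]
We apply Lemma \ref{le:tail} with $\varepsilon=1/n$ and $\omega_s^2\leq K^{1/50}$. It shows that $\mu^x_t((\log f-\Lambda)^+)$ is negligible for $\Lambda=K^{1/20}$. Since $\gamma\mathcal R=P$, we get
\[
\KL(\mu^x_t\mid P)\leq\KL_\Lambda(\gamma^x_t\mathcal R\mid\gamma\mathcal R)+C\Lambda K^{-1/5}\leq\KL(\gamma^x_t\mid\gamma)+CK^{-3/20}.
\]

\emph{Times $t<t_*$.} By Lemma \ref{le:gauss}, at time $t_*$ the three Gaussian distances in \eqref{eq:main} are at least $1-2n^{-\kappa/64}$. By the above, the DOU distances at time $t_*$ are at least $1-Cn^{-c}$. All these distances are non-increasing in time and bounded by $1$, so \eqref{eq:main} also holds for $t<t_*$.

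\emph{The $\chi^2$ divergence.} Here $Q_t\leq Q_{t-1}\leq M+1$. As above, $1-\|\mu^x_{t-1}-P\|_{\TV}\geq\frac14\e^{-M-1}$ for large $n$. We apply Lemma \ref{le:tail} with $s=1$. Since $1/(5\omega_1^2)=\frac25(\e^2-1)>2$, it gives $P(f^3)=\mu^x_t(f^2)\leq C$. By Lemma \ref{le:gauss}, the Gaussian density also has a bounded third moment. In both models, Lemma \ref{le:trunc} then shows that $\chi^2$ and $\chi^2_\Lambda$ differ by at most $C/\Lambda$. By Lemmas \ref{le:lecam} and \ref{le:trunc}, the two values of $\chi^2_\Lambda$ differ by at most $C\Lambda^2K^{-1/5}$. We take $\Lambda=K^{1/20}$. \qed

\section{Distance to equilibrium in Wasserstein}\label{se:W}

\subsection{Proof of Theorem \ref{th:W}}

Let $T=t-\delta$. The assumption gives $\e^{-kT}|a_k(x)|\leq M\sqrt{nk}\leq n^{0.51}$ for $k\leq N$, so Lemma \ref{le:low}(i) applies. For $s\in[T,t]$ we have $|\e^{-ks}-\e^{-kt}|\leq C\delta\e^{-k(t-1)}$, and the modes $k>K$ contribute at most $M\e^{-K}$ to $w_t(x)$. Hence, w.o.p., the first $N$ modes of $X_s$ are at most $n^{0.55}$ in absolute value and
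\begin{equation}\label{eq:Dw}
|\Delta(X_s,y)-w_t(x)|\leq C\delta,
\end{equation}
for all $s\in[T,t]$ and all $y$ with $\max_{k\leq K}|a_k(y)|\leq2n^{0.26}$.

\emph{Lower bound.} Consider any coupling of $X_t$ with $Y\sim P$. Lemma \ref{le:low}(iii), Lemma \ref{le:gap}(ii) and \eqref{eq:Dw} give $|X_t-Y|\geq w_t(x)-C\delta$ w.o.p. Since $w_t(x)\leq M$, the lower bound follows.

\emph{Upper bound.} Take $Y_T\sim P$ independent of $B$, and drive $(Y_s)_{s\geq T}$ by $B$. By Lemma \ref{le:low}(iii) and (i), w.o.p.\ we may take $y=Y_s$ in \eqref{eq:Dw} for all $s\in[T,t]$. Lemma \ref{le:couple}(i) then gives $|X_t-Y_t|\leq w_t(x)+C\delta$ w.o.p. The norms $|X_t|$ and $|Y_t|$ are w.o.p.\ at most $C\sqrt n$, so by \eqref{eq:conc} their fourth moments are at most $Cn^2$. The exceptional event therefore contributes negligibly to $\mathbb E|X_t-Y_t|^2$. \qed

\subsection{A lower bound without assumption on the initial condition}

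\begin{lemma}\label{le:Wlow}
Let $\tau(x)$ be the time associated with $\Was$. There is $C_0$ such that, if $\tau(x)>C_0$, then $\Was(\mu^x_T,P)\geq1/2$ for some $T\geq\tau(x)-C_0$.
\end{lemma}

\begin{proof}
Suppose first that $\tau(x)\leq\log\zeta_*(x)+1$. The interaction pushes the two extreme particles outwards, so $\mathbb EX^n_s\geq\e^{-s}x_n$ and $\mathbb EX^1_s\leq\e^{-s}x_1$. Under $P$ the coordinates are w.o.p.\ bounded by a constant, so their means are bounded by \eqref{eq:conc}. Since $\zeta_*(x)\leq1+\sqrt\alpha\max_i|x_i|$, comparing means gives
\[
\Was(\mu^x_s,P)\geq\alpha^{-1/2}\e^{-s}\zeta_*(x)-C.
\]
We take $T=\tau(x)-C_0$ with $C_0$ large.

Suppose now that $\tau(x)>\log\zeta_*(x)+1$. By \eqref{eq:zeta}, $\frac1k\log|a_k(x)|\leq\log\zeta_*(x)+\frac14$ for $k>K$. The supremum defining $\tau(x)$ is thus attained at an index at most $K$. Hence
\[
T:=\max_{k\leq N}\frac1k\log\frac{|a_k(x)|}{\sqrt{nk}}\geq\tau(x)-\frac12,
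\]
and this maximum too is attained at some $k_0\leq K$. Lemma \ref{le:low}(i) applies at time $T$ and gives $|a_{k_0}(X_T)|\geq\sqrt{nk_0}-n^{0.26}$ w.o.p. For any coupling with $Y\sim P$, w.o.p.\ $X_T,Y\in\mathcal G$ and $\Delta(X_T,Y)\geq1-2n^{-0.24}$. Lemma \ref{le:gap}(ii) concludes.
\end{proof}

\section{Cutoff times and profiles}\label{se:cor}

\subsection{Proof of Corollary \ref{co:mix}}

The time $\tau=\tau(x)$ is finite by \eqref{eq:zeta}. We start with the first four distances. The definition of $\tau$ gives
\[
H_{\tau+b}(x)\leq\frac1{\e^{2b}-1}\quad(b>0),\qquad H_{\tau-b}(x)\geq\e^{2b}\quad(0<b<\tau).
\]
For $b\geq2$, Theorem \ref{th:main} with $M=1$ and Lemma \ref{le:gauss} yield
\[
\chi^2(\mu^x_{\tau+b}\mid P)\leq\exp\Bigl(\frac1{\e^{2b}-1}+\frac1b\Bigr)-1+Cn^{-c}.
\]
For $0<b<\tau$ they yield
\[
\|\mu^x_{\tau-b}-P\|_{\TV}\geq1-2\exp(-\e^{2b}/64)-Cn^{-c}.
\]
All four distances are small when $\chi^2$ is small, and they all tend to $\max$ when $\TV$ tends to $1$. Taking $b$ and then $n$ large, and using monotonicity in time, gives the bound on $t_{\mathrm{mix}}$.

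For $\Was$ we have $w_{\tau+1}(x)\leq1$, so Theorem \ref{th:W} bounds the distance at time $\tau+2$ by a constant. By \eqref{eq:contract}, the map $t\mapsto\e^t\Was(\mu^x_t,P)$ is non-increasing. This gives the upper bound on $t_{\mathrm{mix}}$, and together with Lemma \ref{le:Wlow} the lower bound.

Finally, assume that there is a cutoff at time $c_n$ for one of the first four distances. By Lemma \ref{le:ito}, $a_1(X_t)$ is exactly Gaussian with variance $1-\e^{-2t}$, while it is standard Gaussian at equilibrium. The total variation distance is therefore bounded below on bounded time intervals, uniformly in $n$ and $x$. So $c_n\to\infty$, hence $t_{\mathrm{mix}}(x^n,1/2)\to\infty$, hence $\tau(x^n)\to\infty$. \qed

\subsection{Proofs of Corollaries \ref{co:cube} and \ref{co:shape}}

In both statements $t_n\to\infty$. By Theorems \ref{th:main} and \ref{th:W} and Lemma \ref{le:gauss}(iii), it suffices to find the limit of $\sqrt{H_{t_n}}$ or of $w_{t_n}$ for every $b$. The boundedness required at time $t_n-1$ then follows by replacing $b$ with $b-1$.

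On the cube, \eqref{eq:zeta} gives, with constants depending on $b$,
\[
n^{p-1}\e^{-kt_n}|a_k(x)|\leq Cn^p\Bigl(\frac{C(1+\ell_n)}{n^p\ell_n}\Bigr)^k.
\]
The sum over $k\geq2$ tends to $0$ because $n^{p/2}\ell_n\to\infty$. The term $k=1$ equals $\e^{-b}|x_1+\cdots+x_n|/(n\ell_n)$, whose maximum over the cube is $\e^{-b}$. Since $\varphi$ is continuous and increasing, Corollary \ref{co:cube} follows.

Let now $x=x^n(\nu)$, and let $J$ be the convex hull of the support of $\nu$. Comparing a Riemann sum of the quantile function with its integral gives, for smooth $g$,
\begin{equation}\label{eq:quantile}
\Bigl|\sum_ig(x_i)-n\int g\,\dd\nu\Bigr|\leq\int_J|g'(u)|\,\dd u.
\end{equation}
For $k\geq1$, the polynomial $T_k$ is monic and $\int T_k(\sqrt\alpha\,u)\,\sigma(\dd u)=-\one_{k=2}$. Hence
\[
a_k(x)=O(1)\ \text{ for }k<m,\qquad a_m(x)=n\,\frac{\alpha^{(m-1)/2}d_m}{\sqrt m}+O(1).
\]
By \eqref{eq:zeta}, $|a_k(x)|\leq CnA^k$ for all $k$, with $A$ depending on $\nu$ and $\beta$. At time $t_n=\frac pm\log n+b$, only the term $k=m$ survives in the limit. This proves Corollary \ref{co:shape}. \qed

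\appendix

\section{Gaussian formulas and truncated divergences}\label{ap:dist}

\begin{lemma}[Gaussian model]\label{le:gauss}
Let $t>0$ and $Q=H_t(x)+1/t$.
\begin{enumerate}
\item[(i)] For $\dist\in\{\TV,\Hel,1-\e^{-\KL}\}$, we have $\dist(\gamma^x_t\mid\gamma)\geq1-2\e^{-Q/64}$.
\item[(ii)] If $Q<\infty$, then $g=\dd\gamma^x_t/\dd\gamma$ exists, $\gamma(g^2)\leq\e^Q$ and $\gamma(g^3)\leq\e^{3Q}$. Moreover $1-\|\gamma^x_t-\gamma\|_{\TV}\geq\frac12\e^{-Q}$.
\item[(iii)] We have $\bigl|\|\gamma^x_t-\gamma\|_{\TV}-\mathrm{erf}(\sqrt{H_t(x)/8})\bigr|\leq C\e^{-2t}$. If $t\to\infty$ and $H_t(x)\to h^2<\infty$, where $x$ and $n$ may vary, then $\dist(\gamma^x_t\mid\gamma)\to\varphi(h)$ for $\dist\in\{\TV,\Hel,\KL,\chi^2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $q_k=\e^{-2kt}$, the one-dimensional Gaussian formulas and tensorization give
\begin{align*}
A:=1-\Hel^2(\gamma^x_t,\gamma)&=\prod_k\frac{(1-q_k)^{1/4}}{(1-q_k/2)^{1/2}}\exp\Bigl(-\frac{q_ka_k^2}{4(2-q_k)}\Bigr),\\
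2\,\KL(\gamma^x_t\mid\gamma)&=H_t-\sum_k\bigl(q_k+\log(1-q_k)\bigr),\\
1+\chi^2(\gamma^x_t\mid\gamma)&=\prod_k(1-q_k^2)^{-1/2}\exp\Bigl(\frac{q_ka_k^2}{1+q_k}\Bigr).
\end{align*}

(i) The three distances are at least $1-A$. Moreover $A\leq\exp(-\frac18H_t-\frac1{16}\sum_kq_k^2)$, and $\sum_kq_k^2=(\e^{4t}-1)^{-1}\geq\frac1{4t}-\frac12$.

(ii) Let $\tilde\gamma$ be the product Gaussian law with the means of $\gamma^x_t$ and unit variances. Comparing densities gives $\gamma^x_t\leq\prod_k(1-q_k)^{-1/2}\,\tilde\gamma$, and $-\sum_k\log(1-q_k)\leq\frac{\pi^2}{12t}\leq\frac1t$. Hence $\log\gamma(g^j)\leq\frac j{2t}+\frac{j(j-1)}2H_t$ for $j=2,3$. The last claim follows from the Bretagnolle--Huber inequality $1-\TV\geq\frac12\e^{-\KL}$ and from $\KL\leq\log\gamma(g^2)$.

(iii) We have $\|\tilde\gamma-\gamma\|_{\TV}=\mathrm{erf}(\sqrt{H_t/8})$, and Pinsker's inequality gives $\|\gamma^x_t-\tilde\gamma\|_{\TV}\leq C\e^{-2t}$. The other limits are read from the three formulas above.
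\end{proof}

For $\Lambda\geq1$ we define, with suprema over measurable functions $g$,
\[
\KL_\Lambda(\mu\mid\nu):=\sup_{|g|\leq\Lambda}\{\mu(g)-\nu(\e^g)+1\},\qquad
\chi^2_\Lambda(\mu\mid\nu):=\sup_{0\leq g\leq\Lambda}\{2\mu(g)-\nu(g^2)-1\}.
\]

\begin{lemma}[Truncated divergences]\label{le:trunc}
Neither quantity increases when a Markov kernel is applied to both $\mu$ and $\nu$. With respect to total variation, $\KL_\Lambda$ is $2\Lambda$-Lipschitz in $\mu$ and $\e^\Lambda$-Lipschitz in $\nu$, and $\chi^2_\Lambda$ is $2\Lambda^2$-Lipschitz in each argument. If $f=\dd\mu/\dd\nu$, then
\begin{gather*}
0\leq\KL-\KL_\Lambda\leq\mu((\log f-\Lambda)^+)+\e^{-\Lambda}\leq(\nu(f^2)+1)\e^{-\Lambda},\\
0\leq\chi^2-\chi^2_\Lambda\leq\nu(f^3)/\Lambda.
\end{gather*}
\end{lemma}

\begin{proof}
The first claim is Jensen's inequality, and the second is immediate. The lower bounds follow from $fg-\e^g\leq f\log f-f$ and $2fg-g^2\leq f^2$. For the upper bounds, take $g=(-\Lambda)\vee(\log f\wedge\Lambda)$ and $g=f\wedge\Lambda$ respectively.
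\end{proof}

\section{Convexity and regularization}\label{ap:convex}

We first list the known facts that we use. They hold for all $\beta>0$.

By \cite{CepaLep}, for every $x\in\Db$ equation \eqref{eq:DOU} has a unique strong solution in $\Db$, and almost surely $\int_0^t|X^i_s-X^j_s|^{-1}\dd s<\infty$ for $i\neq j$. In particular $X_s\in D_n$ for almost every $s$. The law $P$ is invariant. Two solutions with the same Brownian motion satisfy
\begin{equation}\label{eq:contract}
|X_t-X'_t|\leq\e^{-t}|X_0-X'_0|.
\end{equation}
If $\mu$ is $\mu^x_t$ or $P$, and $F$ is $1$-Lipschitz, then
\begin{equation}\label{eq:conc}
\mu(|F-\mu(F)|\geq r)\leq2\e^{-nr^2/2},\quad r\geq0.
\end{equation}
Wang's Harnack inequality states that, for bounded measurable $g\geq0$, $q>1$ and $s>0$,
\begin{equation}\label{eq:harnack}
\mu^y_s(g)^q\leq\mu^{y'}_s(g^q)\exp\Bigl(\frac q{q-1}\,n\omega_s^2|y-y'|^2\Bigr),\qquad\omega_s^2:=\frac1{2(\e^{2s}-1)}.
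\end{equation}
The invariance and \eqref{eq:contract}--\eqref{eq:harnack} are standard when the logarithmic interaction is replaced by a convex function with Lipschitz gradient, since $\sqrt nX$ then has Bakry--Émery curvature at least $1$, see \cite{Wan} and \cite[Ch.~5]{BGL}. They carry over to \eqref{eq:DOU}, whose solution is the limit in law of the diffusions obtained by Moreau--Yosida regularization of the convex interaction \cite{Cepa,CepaLep}. For \eqref{eq:harnack}, one takes the limit for continuous $g$ and then argues by density.

Let $A$ be a Borel set, and apply \eqref{eq:harnack} to $g=\one_A$. The function $y\mapsto\mu^y_s(A)$ is either identically zero or everywhere positive, and its $P$-average is $P(A)$. Hence $\mu^y_s\ll P$. If $P(A)>0$, optimizing over $q$ shows that
\begin{equation}\label{eq:Flip}
F_A(y):=\sqrt{-\log\mu^y_s(A)}\quad\text{is $\sqrt n\,\omega_s$-Lipschitz.}
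\end{equation}
Since $v\mapsto\e^{-v^2}$ is $1$-Lipschitz, this implies
\begin{equation}\label{eq:TVlip}
\|\mu^y_s-\mu^{y'}_s\|_{\TV}\leq\sqrt n\,\omega_s|y-y'|.
\end{equation}

\begin{lemma}[From overlap to integrability]\label{le:tail}
Assume that $\|\mu^x_t-P\|_{\TV}\leq1-\varepsilon$ with $\varepsilon>0$. Let $s>0$ and $f=\dd\mu^x_{t+s}/\dd P$. Then, with a universal constant $C$, for all $r\in\mathbb R$,
\[
\mu^x_{t+s}(\log f>r)\leq3\exp\Bigl(-\frac{r-r_0}{5\omega_s^2}\Bigr),\qquad r_0:=C(1+\omega_s^2)\log\frac6\varepsilon.
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega_s$ and $A=\{\log f>r\}$. We may assume that $P(A)>0$. Let $F=F_A$, and let $m$ and $m'$ be its means under $\mu^x_t$ and $P$. By \eqref{eq:conc} and \eqref{eq:Flip}, under either law $F$ deviates from its mean by at least $\omega v$ with probability at most $2\e^{-v^2/2}$.

Choose $v$ such that $2\e^{-v^2/2}=\varepsilon/3$. The sets $\{|F-m|<\omega v\}$ and $\{|F-m'|<\omega v\}$ must intersect, since otherwise the total variation distance would be at least $1-2\varepsilon/3$. So $|m-m'|\leq2\omega v$. By Jensen's inequality,
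\[
P(A)=P(\e^{-F^2})\geq\e^{-m'^2-4\omega^2}\geq\e^{-(m+D)^2},\qquad D:=2\omega(v+1).
\]
Set $w^2=m^2/(1+4\omega^2)$. The Cauchy--Schwarz inequality gives $w^2\leq F^2+(F-m)^2/(4\omega^2)$. Therefore
\[
\mu^x_{t+s}(A)=\mu^x_t(\e^{-F^2})\leq\e^{-w^2}\mu^x_t\bigl(\e^{(F-m)^2/(4\omega^2)}\bigr)\leq3\e^{-w^2}.
\]
As $P(A)\leq\e^{-r}\mu^x_{t+s}(A)$, the last two displays imply
\[
r\leq\log3+(m+D)^2-w^2\leq\log3+5\omega^2w^2+(5+\omega^{-2})D^2.
\]
Thus $w^2\geq(r-r_0)/(5\omega^2)$, and the bound $\mu^x_{t+s}(A)\leq3\e^{-w^2}$ is the claim.
\end{proof}

\end{document}
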